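\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\oY}{\overline Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A direct construction of quasimodules\\
for generalized twisted affine Lie algebras}
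\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of H.~Li's theorem that the restricted modules
for a generalized twisted affine Lie algebra $\hat\g[\Gamma]$ are the
quasimodules for an affine $\Gamma$-vertex algebra. All the vertex
operators are defined at once, by Taylor expansion of products of the
generating fields, and no auxiliary vertex algebra of fields is
constructed. The proof applies equally to $\Gamma$-conformal Lie
algebras. A similar formula gives Li's correspondence between
$V$-modules and $V^{\otimes N}$-quasimodules.
\end{abstract}

\section{Introduction}

A basic fact of vertex algebra theory is that the restricted modules
of level $\ell$ for an affine Lie algebra $\hat\g$ are the modules for
the vertex algebra $V_{\hat\g}(\ell,0)$ (see \cite{ll}). It depends on
the commutators of the generating fields being supported on the
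diagonal $x_1=x_2$. In \cite{gkk}, Golenishcheva-Kutuzova and Kac
studied Lie algebras whose commutators are supported on several lines
$x_1=\alpha x_2$. In \cite{li-new}, Li introduced quasimodules to treat
such fields: the Jacobi identity is required only after multiplication
by a polynomial.

In \cite{li}, Li attached a Lie algebra $\hat\g[\Gamma]$ to a suitable
group $\Gamma$ of automorphisms of $\g$ and a character $\phi$ of
$\Gamma$ with kernel $H$. His main theorem (\cite{li}, Theorem 4.9)
identifies the restricted $\hat\g[\Gamma]$-modules of level $\ell$ with
the quasimodules for the $\Gamma$-vertex algebra
$V_{\widehat{\g/H}}(\ell,0)$. He also gave a version for
$\Gamma$-conformal Lie algebras (Theorem 4.17), and a quasimodule
version (Theorem 3.2) of the theorem of Barron, Dong and Mason
\cite{bdm} on $V^{\otimes N}$.

The proofs in \cite{li} rest on the theory developed in Sections 3--6
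of \cite{li-new}. There one defines products of quasi-local fields,
shows that quasi-locality survives these products, and proves that the
resulting space of fields is a $\Gamma$-vertex algebra with the
underlying space $W$ as a quasimodule. One then computes the products
of the generators and maps the given vertex algebra into this one.
Chen, Liao, Tan and Wang \cite{cltw} follow the same route for
$\phi$-coordinated quasimodules. For finite cyclic $\Gamma$, Vicedo and
Young \cite{vy} obtained the quasimodule structure in another way, from
their theory of cyclotomic coinvariants.

In this paper we prove the three theorems in full generality without
either theory. Given the generating fields $a_W(x)$, we set
\begin{equation}\label{eintro}
Y_W\bigl(Y(a^1,z_1)\cdots Y(a^n,z_n)\vac,x\bigr)
=\frac{\bigl(P\,a^1_W(x_1)\cdots a^n_W(x_n)\bigr)\big|_{x_i=x+z_i}}
{P(x+z_1,\dots,x+z_n)},
\end{equation}
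where the polynomial $P(x_1,\dots,x_n)$ clears the poles. For
$\alpha\ne1$ the substitution turns $x_i-\alpha x_j$ into an invertible
power series in the $z$'s. So only the diagonal poles are sensitive to
the order of expansion, and the right side obeys the {\em untwisted}
commutation relations. This makes $Y_W$ well defined. The quasi-Jacobi
identity for arbitrary vectors is then read off from (\ref{eintro}) for
two words and their concatenation, and equivariance is a rescaling of
the variables.

Formula (\ref{eintro}) has close precedents. For $n=2$ and $z_2=0$ its
right side is Li's product of fields \cite{li-new}, and its three-field
form is a lemma in Section 2 of \cite{li-nonlocal}. Huang
\cite{h1,h2} defined vertex operators by expanding correlation
functions of generating fields, for grading-restricted vertex algebras
and their twisted modules, and the construction in \cite{vy} is in a
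similar spirit. Our contribution is the direct verification, in Lemmas
\ref{ldefined} and \ref{lquasi}, that this formula suffices for
quasimodules, with arbitrary $\Gamma$ and no grading on $W$. We do not
reprove the general generation theorem of \cite{li-new}, as it is not
needed. Apart from the objects occurring in the statements, we use only
formal calculus and the first properties of vertex algebras (locality,
the commutator formula, translation and creation), as in Chapters 2 and
3 of \cite{ll}.

The plan of the paper is as follows. Section 2 contains the definitions
and two elementary facts about quasimodules. Section 3 treats
$V^{\otimes N}$. Section 4, which is independent of Section 3, proves
the main theorem and its conformal version.

\section{Quasimodules and the commutator formula}

In this section we fix notation, rewrite the quasi-Jacobi identity, and
derive the commutator formula from it.

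We work over $\C$. Binomials are expanded in nonnegative powers of the
second summand. For $i\ge0$ put
$$\delta_i(x_1,x_2)=(x_1-x_2)^{-i-1}-(-x_2+x_1)^{-i-1}
=\sum_{m\in\Z}\binom mi x_1^{-m-1}x_2^{m-i}.$$
This series is killed by $(x_1-x_2)^{i+1}$. For a polynomial
$f(x_1,x_2)$ and lists of variables $\bs,\bt$, put
$$f[\bs]=\prod_{i<j}f(s_i,s_j),\qquad
f[\bs;\bt]=\prod_{i,j}f(s_i,t_j),\qquad
x+\bs=(x+s_1,x+s_2,\dots).$$

For a vector space $W$, let $\E(W)=\Hom(W,W((x)))$, a vector space over
$\C((x))$. Call a series in $(\End W)[[x_1^{\pm1},\dots,x_n^{\pm1}]]$
{\em truncated} if, on each vector of $W$, the exponents of every
variable are bounded below. Substitutions such as $x_i=\alpha_ix$
($\alpha_i\in\C^\times$) and $x_i=x+z_i$ make sense in a truncated
series.

\begin{rem}\label{rtrunc}
Let $a^1(x),\dots,a^n(x)\in\E(W)$, and let $f$ kill
$[a^i(x_1),a^j(x_2)]$ for all $i<j$. Then the operators in
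$f[\bx]\,a^1(x_1)\cdots a^n(x_n)$ may be permuted freely. Any one of
them can be put at the right end, so this series is truncated.
\end{rem}

We recall the definitions of \cite{li}. Let $\Gamma$ be a group with a
character $\phi:\Gamma\to\C^\times$, and set $G=\phi(\Gamma)$. A
{\em $G$-polynomial} is a finite product of factors $x_1-\alpha x_2$
with $\alpha\in G$. For a vertex algebra $V$, a linear map
$Y_W:V\to\E(W)$ and $u,v\in V$, put
\begin{align*}
J(u,v)={}&x_0^{-1}\delta\Bigl(\frac{x_1-x_2}{x_0}\Bigr)Y_W(u,x_1)Y_W(v,x_2)\\
&-x_0^{-1}\delta\Bigl(\frac{x_2-x_1}{-x_0}\Bigr)Y_W(v,x_2)Y_W(u,x_1)\\
&-x_2^{-1}\delta\Bigl(\frac{x_1-x_0}{x_2}\Bigr)Y_W(Y(u,x_0)v,x_2).
\end{align*}

\begin{de}
A {\em $\Gamma$-vertex algebra} is a vertex algebra $V$ with a
representation $R:\Gamma\to\GL(V)$ that fixes $\vac$ and satisfies
$$R_gY(v,x)R_g^{-1}=Y(R_gv,\phi(g)^{-1}x).$$
A {\em $V$-quasimodule} is a space $W$ with a linear map
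$Y_W:V\to\E(W)$ such that
$$Y_W(\vac,x)=1,\qquad Y_W(R_gv,x)=Y_W(v,\phi(g)x),$$
and such that, for all $u,v\in V$, some nonzero polynomial in $x_1,x_2$
kills $J(u,v)$ and some $G$-polynomial kills
$[Y_W(u,x_1),Y_W(v,x_2)]$.
\end{de}

If $\Gamma$ acts by graded automorphisms on a $\Z$-graded vertex
algebra with grading operator $L(0)$, one takes
$R_g=\phi(g)^{-L(0)}g$. In each of the three theorems below $\ker\phi$
acts trivially on the vertex algebra. We assume this from now on, and
write $R_\alpha$ for $R_g$ when $\alpha=\phi(g)$.

The following is a standard reformulation of the Jacobi identity
(cf.\ \cite{ll}, \cite{li-new}):

\begin{lem}\label{ljacobi}
Let $Y_W:V\to\E(W)$ be linear, let $u,v\in V$, and let $f(x_1,x_2)$ be
a polynomial such that
\begin{equation}\label{ecomm}
f\,Y_W(u,x_1)Y_W(v,x_2)=E(x_1,x_2)=f\,Y_W(v,x_2)Y_W(u,x_1)
\end{equation}
for some series $E$.

(a) We have $fJ(u,v)=0$ if and only if
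\begin{equation}\label{eassoc}
f(x_2+x_0,x_2)\,Y_W(Y(u,x_0)v,x_2)=E(x_2+x_0,x_2).
\end{equation}
This remains true when $u,v,f$ are power series in further variables.

(b) If $W$ is a quasimodule, then (\ref{eassoc}) holds. If moreover
$f=(x_1-x_2)^kq$ with $q$ a polynomial, then $qJ(u,v)=0$.
\end{lem}

\begin{proof}
By (\ref{ecomm}), $E$ is truncated (coefficientwise, if there are
further variables). So we may multiply it by the identity
\begin{align*}
x_0^{-1}\delta\Bigl(\frac{x_1-x_2}{x_0}\Bigr)
-x_0^{-1}\delta\Bigl(\frac{x_2-x_1}{-x_0}\Bigr)
&=x_2^{-1}\delta\Bigl(\frac{x_1-x_0}{x_2}\Bigr)
=x_1^{-1}\delta\Bigl(\frac{x_2+x_0}{x_1}\Bigr).
\end{align*}
We get $fJ(u,v)=x_1^{-1}\delta\bigl(\frac{x_2+x_0}{x_1}\bigr)K$, where
$K$ is the right side of (\ref{eassoc}) minus the left side. Applying
$\Res_{x_1}$ recovers $K$, which proves (a).

If a nonzero polynomial $p$ kills $J(u,v)$, then
$p(x_2+x_0,x_2)K=0$. Hence $K=0$, because $K$ takes values in
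$W((x_2))((x_0))$, a vector space over $\C((x_2))((x_0))$. The last
claim follows from $(x_1-x_2)J(u,v)=x_0J(u,v)$.
\end{proof}

\begin{rem}\label{runique}
In a quasimodule, (\ref{eassoc}) with $f\ne0$ expresses every
$Y_W(u_nv,x)$ through $Y_W(u,x)$ and $Y_W(v,x)$. So a quasimodule
structure is determined by its values on generators of $V$, and a
linear map that intertwines the generators is a homomorphism of
quasimodules. The bijections below are therefore isomorphisms of
categories. Taking $v=\vac$ and $f=1$ gives
$Y_W(\D u,x)=\frac d{dx}Y_W(u,x)$, where $\D u=u_{-2}\vac$.
\end{rem}

Next we prove the case of Li's commutator formula (\cite{li},
Proposition 2.13) that we need. The use of coprime polynomials comes
from Section 2 of \cite{li-new}.

\begin{prop}\label{pcomm}
Let $W$ be a $V$-quasimodule and let $u,v\in V$. Suppose that
$(R_\alpha u)_iv\ne0$ for only finitely many pairs $(\alpha,i)$ with
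$\alpha\in G$, $i\ge0$. Then
$$[Y_W(u,x_1),Y_W(v,x_2)]
=\sum_{\alpha\in G}\sum_{i\ge0}
Y_W((R_\alpha u)_iv,x_2)\,\delta_i(\alpha^{-1}x_1,x_2).$$
\end{prop}

\begin{proof}
Let $I\subset\C[x_1/x_2]$ be the annihilator of the difference of the
two sides. It contains a nonzero polynomial with all its roots in $G$.
Fix $\alpha\in G$. By Lemma \ref{ljacobi}(b), $qJ(R_\alpha u,v)=0$ for
a $G$-polynomial $q$ with $q(1,1)\ne0$. Applying $\Res_{x_0}$ gives
$$q\Bigl([Y_W(u,\alpha x_1),Y_W(v,x_2)]
-\sum_{i\ge0}Y_W((R_\alpha u)_iv,x_2)\,\delta_i(x_1,x_2)\Bigr)=0.$$
Replace $x_1$ by $\alpha^{-1}x_1$. We see that the commutator minus the
summand indexed by $\alpha$ is killed by a polynomial in $x_1/x_2$ that
does not vanish at $\alpha$. So is each of the other summands. Thus the
elements of $I$ have no common zero, and $1\in I$.
\end{proof}

\section{Quasimodules for tensor powers}

In this section we write down the $V^{\otimes N}$-quasimodule attached
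to a $V$-module.

Let $V$ be a $\Z$-graded vertex algebra and $N$ a positive integer. Let
the cyclic group $\Gamma=\langle\sigma\rangle$ of order $N$ act on
$V^{\otimes N}$ by
$$\sigma(v^1\otimes\cdots\otimes v^N)=v^2\otimes\cdots\otimes v^N\otimes v^1,$$
and let $\phi(\sigma)=e^{2\pi i/N}$. Then $V^{\otimes N}$ is a
$\Gamma$-vertex algebra and $G$ is the group of $N$th roots of unity.
Identify $V$ with the first tensor factor. The following is Theorem 3.2
of \cite{li}:

\begin{thm}\label{ttensor}
Every $V^{\otimes N}$-quasimodule restricts to a $V$-module. Every
$V$-module structure $Y_W$ on a space $W$ extends uniquely to a
$V^{\otimes N}$-quasimodule structure $\oY_W$.
\end{thm}

\begin{proof}
For $u,v\in V$ we have $(R_\alpha u)_iv=0$ when $\alpha\ne1$ and
$i\ge0$. By Proposition \ref{pcomm}, the commutator of their fields on
a quasimodule is killed by a power of $x_1-x_2$. So $J(u,v)=0$ by Lemma
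\ref{ljacobi}(b), which is the first assertion. Uniqueness follows from
equivariance and Remark \ref{runique}, since the $R_\alpha V$ generate
$V^{\otimes N}$.

For existence, label the tensor factor $R_\alpha V$ by $\alpha$. Then
$V^{\otimes N}$ is spanned by the vectors
$u=\bigotimes_\alpha R_\alpha u^\alpha$ with $u^\alpha\in V$. For two
such vectors $u,v$,
\begin{equation}\label{etensor}
R_\beta u=\bigotimes_\alpha R_{\beta\alpha}u^\alpha,\qquad
Y(u,x_0)v=\bigotimes_\alpha R_\alpha\bigl(Y(u^\alpha,\alpha x_0)v^\alpha\bigr).
\end{equation}
Let $\bs=(s_\alpha)_{\alpha\in G}$, in any fixed order. If $X(\bs)$ is a
series such that $d[\bs]X$ is truncated for some $d=(x_1-x_2)^k$, put
$$\ev_xX=\frac{(d[\bs]X)|_{s_\alpha=\alpha x}}{d[\bs]|_{s_\alpha=\alpha x}}.$$
The denominator is a nonzero monomial. The map $\ev_x$ is linear and
independent of $k$, and it is ordinary evaluation on truncated series
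and on polynomial factors. Define
$$\oY_W(u,x)=\ev_x\prod_\alpha Y_W(u^\alpha,s_\alpha).$$
By Remark \ref{rtrunc} this makes sense and does not depend on the
order of the product. It is multilinear in the $u^\alpha$ and extends
$Y_W$. By (\ref{etensor}), $\oY_W(R_\beta u,x)=\oY_W(u,\beta x)$.

Given $u,v$, let $d$ kill all commutators among the fields of the
$u^\alpha$ and $v^\alpha$. Put
$$\Theta(\bs,\bt)=d[\bs]\,d[\bt]\,d[\bs;\bt],\qquad
F=\Theta\prod_\alpha Y_W(u^\alpha,s_\alpha)Y_W(v^\alpha,t_\alpha).$$
Let $f$ and $E$ be the values of $\Theta$ and $F$ at
$s_\alpha=\alpha x_1$, $t_\alpha=\alpha x_2$. Then $f$ is a nonzero
monomial times $(x_1^N-x_2^N)^{kN}$. Moving all the $u^\alpha$ in $F$
to the left, or all to the right, gives (\ref{ecomm}) for $\oY_W$. On
the other hand, apply (\ref{eassoc}) for the $V$-module $W$ to each
factor $d(s_\alpha,t_\alpha)Y_W(u^\alpha,s_\alpha)Y_W(v^\alpha,t_\alpha)$.
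This gives
$$F|_{s_\alpha=t_\alpha+\alpha x_0}
=\Theta|_{s_\alpha=t_\alpha+\alpha x_0}
\prod_\alpha Y_W\bigl(Y(u^\alpha,\alpha x_0)v^\alpha,t_\alpha\bigr).$$
Apply $\ev_{x_2}$, in the variables $\bt$, to the coefficient of each
power of $x_0$. By (\ref{etensor}) the result is (\ref{eassoc}) for
$\oY_W$. So the $G$-polynomial $(x_1^N-x_2^N)^{kN}$ kills both $J(u,v)$
and $[\oY_W(u,x_1),\oY_W(v,x_2)]$.
\end{proof}

\section{Generalized twisted affine Lie algebras}

In this section we show that (\ref{eintro}) defines a quasimodule, and
we deduce the main theorem. The affine and conformal cases are handled
together.

We first recall the two vertex algebras involved (see \cite{ll},
\cite{pr}). Let $\g$ be a Lie algebra with a symmetric invariant form.
Then $V_{\hat\g}(\ell,0)$ is the $\hat\g$-module induced from a vector
$\vac$ on which $\g\otimes\C[t]$ acts as zero and the central element
acts as $\ell$. It contains $\g$, with $a_0b=[a,b]$,
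$a_1b=\ell\langle a,b\rangle\vac$ and $a_ib=0$ for $i\ge2$. Next let $C$
be a conformal Lie algebra, with translation operator $T$ and products
$a_ib$ for $i\ge0$. Its Lie algebra of modes is spanned by symbols
$a_m$, linear in $a$, with $(Ta)_m=-ma_{m-1}$ and
$[a_m,b_n]=\sum_i\binom mi(a_ib)_{m+n-i}$. Then $V_C$ is the module
induced from a vector $\vac$ killed by all $a_m$ with $m\ge0$. It
contains $C$, with the same products and with $\D|_C=T$.

\begin{rem}\label{rpres}
Let $(V,A)$ be $(V_{\hat\g}(\ell,0),\,\g\oplus\C\vac)$ or
$(V_C,\,C\oplus\C\vac)$. By the definition of an induced module, $V$ is
spanned by the coefficients of the series
$$Y(a^1,z_1)\cdots Y(a^n,z_n)\vac\qquad(n\ge0,\ a^i\in A),$$
subject only to multilinearity and the following relations:
\begin{itemize}
\item[(R1)] No negative power of $z_n$ occurs.
\item[(R2)] In any position, $Y(\vac,z)=1$, and
$Y(\D a,z)=\frac d{dz}Y(a,z)$ if $a,\D a\in A$.
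\item[(R3)] In any two adjacent positions,
$[Y(a,z),Y(b,z')]=\sum_{j\ge0}Y(a_jb,z')\delta_j(z,z')$.
\end{itemize}
\end{rem}

Fix such a pair $(V,A)$. Assume that $V$ is a $\Gamma$-vertex algebra
with $R_\alpha A=A$ for all $\alpha\in G$, and that for $a,b\in A$ only
finitely many $(R_\alpha a)_ib$ ($\alpha\in G$, $i\ge0$) are nonzero.

\begin{de}
A {\em system of fields} on a space $W$ is a linear map $A\to\E(W)$,
$a\mapsto a_W(x)$, such that for $a,b\in A$ and $\alpha\in G$,
\begin{gather}
\vac_W(x)=1,\qquad (\D a)_W(x)=\tfrac d{dx}a_W(x)\quad\text{if }\D a\in A,
\label{ef1}\\
(R_\alpha a)_W(x)=a_W(\alpha x),\label{ef2}\\
[a_W(x_1),b_W(x_2)]=\sum_{\beta\in G}\sum_{j\ge0}
((R_\beta a)_jb)_W(x_2)\,\delta_j(\beta^{-1}x_1,x_2).\label{ef3}
\end{gather}
\end{de}

Fix a system of fields. For a finite set $S\subset A$, choose a
$G$-polynomial $q$ with $q(1,1)\ne0$ that kills the terms with
$\beta\ne1$ in (\ref{ef3}) for all $a,b\in S$. Then
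\begin{equation}\label{ediag}
q\,[a_W(x_1),b_W(x_2)]=q\sum_{j\ge0}(a_jb)_W(x_2)\,\delta_j(x_1,x_2)
\qquad(a,b\in S).
\end{equation}
Choose also $d=(x_1-x_2)^k$, where $a_jb=0$ for $j\ge k$ and $a,b\in S$.
Then $d$ kills $[Y(a,x_1),Y(b,x_2)]$, and $p=dq$ kills
$[a_W(x_1),b_W(x_2)]$. We say that $p=dq$ is {\em adapted} to $S$.

Let $X(x_1,\dots,x_n)$ be a series such that $PX$ is truncated for some
nonzero polynomial $P(\bx)$. Put
$$\tau X=P(x+\bz)^{-1}\,(PX)|_{\bx=x+\bz}\ \in\ \E(W)((z_1))\cdots((z_n)),$$
with the inverse taken in the field $\C((x))((z_1))\cdots((z_n))$.
Cross-multiplication shows that $\tau X$ does not depend on $P$. Hence
$\tau$ is linear, and $\tau(fX)=f(x+\bz)\,\tau X$ for polynomials $f$.
Also $\tau\partial_{x_i}=\partial_{z_i}\tau$, by the identity
$P^2\partial X=P\,\partial(PX)-(\partial P)\,PX$.

\begin{lem}\label{ldefined}
There is a linear map $Y_W:V\to\E(W)$ such that
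\begin{equation}\label{edef}
Y_W\bigl(Y(a^1,z_1)\cdots Y(a^n,z_n)\vac,x\bigr)
=\tau\bigl(a^1_W(x_1)\cdots a^n_W(x_n)\bigr)
\end{equation}
for all $n\ge0$ and $a^1,\dots,a^n\in A$.
\end{lem}

\begin{proof}
Put $X=a^1_W(x_1)\cdots a^n_W(x_n)$. By Remark \ref{rtrunc}, $\tau X$ is
defined, with $P=p[\bx]$ for any $p$ adapted to the $a^r$. We check the
relations of Remark \ref{rpres}. The polynomial $p[x+\bz]$ is a product
of factors
\begin{equation}\label{efactor}
(1-\alpha)x+z_r-\alpha z_s\qquad(r<s,\ \alpha\in G).
\end{equation}
Each stays nonzero at $z_n=0$, so its inverse has no negative power of
$z_n$. This gives (R1). Relation (R2) follows from (\ref{ef1}) and the
properties of $\tau$; if $a^i=\vac$, choose $P$ free of $x_i$.

For (R3), let $a=a^i$ and $b=a^{i+1}$. Form $X'$ from $X$ by
interchanging the operators $a_W(x_i)$ and $b_W(x_{i+1})$, and form
$X_j$ by replacing this pair with $(a_jb)_W(x_{i+1})$. Define $\tau'$
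like $\tau$, with $((z_{i+1}))((z_i))$ in place of $((z_i))((z_{i+1}))$.
We must show that
$$\tau X-\tau'X'=\sum_{j\ge0}\delta_j(z_i,z_{i+1})\,\tau X_j.$$
As $X_j$ is free of $x_i$, we have $\tau X_j=\tau'X_j$. So the claim is
that $\tau Z=\tau'Z'$, where
$$Z=X-\sum_{j\ge0}(x_i-x_{i+1})^{-j-1}X_j,\qquad
Z'=X'-\sum_{j\ge0}(-x_{i+1}+x_i)^{-j-1}X_j.$$

Take $p=dq$ adapted to all the $a^r$ and $a_jb$, and put
$P=p[\bx]/d(x_i,x_{i+1})$. Since $q(x_i,x_{i+1})$ divides $P$,
(\ref{ediag}) gives $PZ=PZ'$. This series is truncated. Indeed, for
$r\ne i$, the operator with variable $x_r$ can be moved to the right
end in every term of $PZ$, and the scalar factors have no negative
power of $x_r$. For $x_i$ use $PZ'$: the operator $a_W(x_i)$ can be
moved to the right end in $PX'$, and the other terms have no negative
power of $x_i$.

So $\tau Z$ and $\tau'Z'$ have the same numerator and the same
denominator $P(x+\bz)$. The latter is a product of factors
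(\ref{efactor}) other than $z_i-z_{i+1}$. For both $\tau$ and $\tau'$,
the inverse of such a factor is the geometric series in
$(z_r-\alpha z_s)/x$ if $\alpha\ne1$, and in $z_s/z_r$ if $\alpha=1$.
Hence $\tau Z=\tau'Z'$.
\end{proof}

\begin{lem}\label{lquasi}
The pair $(W,Y_W)$ is a $V$-quasimodule, and $Y_W(a,x)=a_W(x)$ for
$a\in A$.
\end{lem}

\begin{proof}
The cases $n=0,1$ of (\ref{edef}) give $Y_W(\vac,x)=1$ and
$Y_W(a,x)=a_W(x)$. Replace each $a^i$ in (\ref{edef}) by $R_\alpha a^i$.
The left side becomes
$Y_W(R_\alpha Y(a^1,\alpha z_1)\cdots Y(a^n,\alpha z_n)\vac,x)$. By
(\ref{ef2}), the right side changes by
$(x,\bz)\mapsto(\alpha x,\alpha\bz)$. Hence
$Y_W(R_\alpha v,x)=Y_W(v,\alpha x)$ for all $v\in V$.

Now let $p=dq$ be adapted to $a^1,\dots,a^n,b^1,\dots,b^m\in A$. Put
$$U(\bz)=d[\bz]\,Y(a^1,z_1)\cdots Y(a^n,z_n),\qquad
B(\by)=d[\by]\,Y(b^1,y_1)\cdots Y(b^m,y_m),$$
$$u(\bz)=U(\bz)\vac,\qquad v(\by)=B(\by)\vac,\qquad
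c(\bz,\by)=d[\bz;\by]\,U(\bz)B(\by)\vac.$$
The operators in $u,v,c$ can be permuted freely, so by the creation
property these are power series. Dividing by $d[\bz]$ in
$V((z_1))\cdots((z_n))$, we see that each coefficient of
$Y(a^1,z_1)\cdots Y(a^n,z_n)\vac$ is a finite linear combination of
coefficients of $u$, and likewise for $v$. So it suffices to verify the
two remaining axioms for a coefficient of $u$ and a coefficient of $v$.

We need one identity in $V$, a form of associativity:
\begin{equation}\label{einV}
d[x_0+\bz;\by]\,Y(u(\bz),x_0)v(\by)=c(x_0+\bz,\by).
\end{equation}
Since $d[\bz]$ is translation invariant, $\D u=\sum_i\partial_{z_i}u$,
and so $Y(u(\bz),x_0)\vac=e^{x_0\D}u(\bz)=u(x_0+\bz)$. Also
$c(\bz,\by)=d[\bz;\by]B(\by)u(\bz)$. The difference of the two sides of
(\ref{einV}) is therefore
$$d[x_0+\bz;\by]\,\bigl[Y(u(\bz),x_0),B(\by)\bigr]\vac.$$
By locality, the coefficient of each monomial in $\bz$ is killed by a
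power of $\prod_j(x_0-y_j)$. But this product acts invertibly on
$V((x_0))[[\by]]$, which contains the corresponding coefficients of
both sides of (\ref{einV}). This proves (\ref{einV}).

Put
\begin{gather*}
F_u(\bs)=p[\bs]\,a^1_W(s_1)\cdots a^n_W(s_n),\qquad
F_v(\bt)=p[\bt]\,b^1_W(t_1)\cdots b^m_W(t_m),\\
F_c(\bs,\bt)=p[\bs;\bt]\,F_u(\bs)F_v(\bt)=p[\bs;\bt]\,F_v(\bt)F_u(\bs).
\end{gather*}
For the two words and their concatenation, (\ref{edef}) gives the
power series identities
\begin{gather}
q[x+\bz]\,Y_W(u,x)=F_u(x+\bz),\qquad
q[x+\by]\,Y_W(v,x)=F_v(x+\by),\label{euv}\\
q[x+\bz]\,q[x+\by]\,q[x+\bz;x+\by]\,Y_W(c,x)=F_c(x+\bz,x+\by).\label{ec}
\end{gather}
Set
$$f=q[x_1+\bz]\,q[x_2+\by]\,p[x_1+\bz;x_2+\by],\qquad
E=F_c(x_1+\bz,x_2+\by).$$
Then (\ref{euv}) and the two expressions for $F_c$ give (\ref{ecomm}).
In (\ref{ec}), replace $x$ by $x_2$ and $\bz$ by $x_0+\bz$, and insert
(\ref{einV}). As $p=dq$, the result is (\ref{eassoc}). By Lemma
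\ref{ljacobi}(a), $f$ kills both $J(u,v)$ and
$[Y_W(u,x_1),Y_W(v,x_2)]$.

These are power series in $\bz,\by$. By induction on the total degree,
each of their coefficients is killed by a power of the constant term
$$f|_{\bz=\by=0}
=q(x_1,x_1)^{\binom n2}\,q(x_2,x_2)^{\binom m2}\,p(x_1,x_2)^{mn}.$$
Since $q(x,x)$ is a nonzero monomial, each coefficient is killed by a
power of the $G$-polynomial $p$.
\end{proof}

Combining these results we have:

\begin{prop}\label{pbij}
Restriction to $A$ is a bijection from the $V$-quasimodule structures
on $W$ to the systems of fields on $W$.
\end{prop}

\begin{proof}
The restriction is a system of fields by Remark \ref{runique} and
Proposition \ref{pcomm}. The map is injective by Remark \ref{runique},
and surjective by Lemmas \ref{ldefined} and \ref{lquasi}.
\end{proof}

It remains to recognize systems of fields as Lie algebra modules.
Writing $a_W(x)=\sum_ma(m)x^{-m-1}$, conditions (\ref{ef2}) and
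(\ref{ef3}) read
\begin{equation}\label{emodes}
\begin{gathered}
\alpha^{m+1}(R_\alpha a)(m)=a(m),\\
{}[a(m),b(n)]=\sum_{\alpha\in G}\sum_{i\ge0}\binom mi\alpha^{m+1}
((R_\alpha a)_ib)(m+n-i).
\end{gathered}
\end{equation}

We recall the objects in Li's main theorem. Let $\g$ be any Lie algebra
with a symmetric invariant form $\langle\cdot,\cdot\rangle$. Let
$\Gamma$ be a group of form-preserving automorphisms of $\g$ such that,
for each pair $a,b\in\g$, both $[ga,b]$ and $\langle ga,b\rangle$ vanish
for almost all $g\in\Gamma$. Let $\phi$ be any character of $\Gamma$,
with kernel $H$. The Lie algebra $\hat\g[\Gamma]$ is spanned by a
central element $\mathbf k$ and symbols $a(m)$, linear in $a\in\g$, with
the linear relations and the bracket
\begin{equation}\label{eaffine}
\begin{gathered}
\phi(g)^m(ga)(m)=a(m),\\
{}[a(m),b(n)]=\sum_{g\in\Gamma}\phi(g)^m
\bigl([ga,b](m+n)+m\langle ga,b\rangle\delta_{m+n,0}\,\mathbf k\bigr).
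\end{gathered}
\end{equation}
A module $W$ is {\em restricted of level $\ell$} if every
$a_W(x)=\sum_ma(m)x^{-m-1}$ lies in $\E(W)$ and $\mathbf k$ acts as
$\ell$. The Lie algebra $\g/H$ is the quotient of the vector space $\g$
by the span of all $ha-a$ with $h\in H$. Its bracket and invariant form
are
$$[\bar a,\bar b]=\sum_{h\in H}\overline{[ha,b]},\qquad
\langle\bar a,\bar b\rangle=\sum_{h\in H}\langle ha,b\rangle.$$
The action of $\Gamma$ on $\g/H$ makes $V_{\widehat{\g/H}}(\ell,0)$ a
$\Gamma$-vertex algebra on which $H$ acts trivially.

We can now prove the main theorem (\cite{li}, Theorem 4.9):

\begin{thm}\label{tmain}
Let $\ell\in\C$. On any vector space $W$, the structures of a
restricted $\hat\g[\Gamma]$-module of level $\ell$ correspond
bijectively to the structures of a quasimodule for the $\Gamma$-vertex
algebra $V_{\widehat{\g/H}}(\ell,0)$. The correspondence is given by
$Y_W(\bar a,x)=a_W(x)$ for $a\in\g$.
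\end{thm}

\begin{proof}
Take $A=\g/H\oplus\C\vac$. We have
$R_{\phi(g)}\bar a=\phi(g)^{-1}\overline{ga}$, so that
$$(R_\alpha\bar a)_0\bar b=\alpha^{-1}\sum_{\phi(g)=\alpha}\overline{[ga,b]},
\qquad
(R_\alpha\bar a)_1\bar b=\alpha^{-1}\ell\sum_{\phi(g)=\alpha}\langle ga,b\rangle\vac,$$
and the higher products vanish. Hence Proposition \ref{pbij} applies.
Condition (\ref{ef1}) says only that $\vac(m)=\delta_{m,-1}$. The linear
relations in (\ref{eaffine}) with $g\in H$ say that $a(m)$ depends only
on $\bar a$. Given this, the displayed formulas turn (\ref{emodes})
into (\ref{eaffine}) with $\mathbf k=\ell$. So the systems of fields are
exactly the restricted module structures of level $\ell$.
\end{proof}

Finally, let $C$ be a $\Gamma$-conformal Lie algebra in the sense of
\cite{li}. Thus $C$ is a conformal Lie algebra with a representation
$R$ of $\Gamma$ such that
$$TR_g=\phi(g)R_gT,\qquad R_g(a_ib)=\phi(g)^{i+1}(R_ga)_iR_gb,$$
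and for $a,b\in C$ only finitely many $(R_ga)_ib$ are nonzero. The Lie
algebra $\hat C[\Gamma]$ is spanned by symbols $a(m)$, linear in
$a\in C$, with
\begin{equation}\label{econf}
\begin{gathered}
(Ta)(m)=-m\,a(m-1),\qquad \phi(g)^{m+1}(R_ga)(m)=a(m),\\
{}[a(m),b(n)]=\sum_{g\in\Gamma}\sum_{i\ge0}\binom mi\phi(g)^{m+1}
((R_ga)_ib)(m+n-i).
\end{gathered}
\end{equation}
Restricted modules are defined as before. For $H=\ker\phi$, the
conformal Lie algebra $C/H$ is the quotient of $C$ by the span of all
$R_ha-a$ with $h\in H$, with products
$\bar a_i\bar b=\sum_{h\in H}\overline{(R_ha)_ib}$. The
$\Gamma$-vertex algebra structure on $V_{C/H}$ is determined by
$R_g\bar a=\overline{R_ga}$. We obtain Theorem 4.17 of \cite{li}:

\begin{thm}
On any vector space $W$, the restricted $\hat C[\Gamma]$-module
structures correspond bijectively to the $V_{C/H}$-quasimodule
structures, by $Y_W(\bar a,x)=a_W(x)$ for $a\in C$.
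\end{thm}

\begin{proof}
Take $A=C/H\oplus\C\vac$. Here
$(R_\alpha\bar a)_i\bar b=\sum_{\phi(g)=\alpha}\overline{(R_ga)_ib}$, so
Proposition \ref{pbij} applies. The second relation in (\ref{econf})
with $g\in H$ says that $a(m)$ depends only on $\bar a$. Given this, and
with $\vac_W(x)=1$, the first relation in (\ref{econf}) is (\ref{ef1})
and the other two are (\ref{emodes}).
\end{proof}

\begin{thebibliography}{CLTW}

\bibitem[BDM]{bdm}
K. Barron, C. Dong and G. Mason, Twisted sectors for tensor product
vertex operator algebras associated to permutation groups,
{\em Commun. Math. Phys.} {\bf 227} (2002), 349--384.

\bibitem[CLTW]{cltw}
F. Chen, X. Liao, S. Tan and Q. Wang, $(G,\chi_\phi)$-equivariant
$\phi$-coordinated quasi modules for vertex algebras, arXiv:2103.10038.

\bibitem[GK]{gkk}
M. Golenishcheva-Kutuzova and V. Kac, $\Gamma$-conformal algebras,
{\em J. Math. Phys.} {\bf 39} (1998), 2290--2305.

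\bibitem[H1]{h1}
Y.-Z. Huang, Two constructions of grading-restricted vertex
(super)algebras, arXiv:1507.06098.

\bibitem[H2]{h2}
Y.-Z. Huang, A construction of lower-bounded generalized twisted
modules for a grading-restricted vertex (super)algebra,
{\em Commun. Math. Phys.} {\bf 377} (2020), 909--945.

\bibitem[LL]{ll}
J. Lepowsky and H. Li, {\em Introduction to Vertex Operator Algebras and
Their Representations}, Progress in Math. {\bf 227}, Birkh\"auser,
Boston, 2004.

\bibitem[Li1]{li-new}
H. Li, A new construction of vertex algebras and quasi modules for
vertex algebras, {\em Adv. Math.} {\bf 202} (2006), 232--286;
arXiv:math/0404110.

\bibitem[Li2]{li-nonlocal}
H. Li, Nonlocal vertex algebras generated by formal vertex operators,
{\em Selecta Math. (N.S.)} {\bf 11} (2005), 349--397;
arXiv:math/0502244.

\bibitem[Li3]{li}
H. Li, On certain generalizations of twisted affine Lie algebras and
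quasimodules for $\Gamma$-vertex algebras, arXiv:math/0605155.

\bibitem[P]{pr}
M. Primc, Vertex algebras generated by Lie algebras,
{\em J. Pure Appl. Algebra} {\bf 135} (1999), 253--293.

\bibitem[VY]{vy}
B. Vicedo and C. Young, Vertex Lie algebras and cyclotomic coinvariants,
arXiv:1410.7664.

\end{thebibliography}

\end{document}
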